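# Rectilinear planarity and bend minimization for partial 2-trees via fast convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test rectilinear planarity of an $n$-vertex partial 2-tree in $O(n\log^2 n)$ time. The best previous bound was $O(n^2)$. We also compute an orthogonal drawing with the fewest bends, over all planar embeddings, in $\tilde O(n^{4/3})$ expected time. The best previous bound was $O(n^3\log^2 n)$. The starting point is Frati's observation, made for upward planarity, that balancing the turns around a face is a subset-sum problem written in unary.

## 1. Introduction

An *orthogonal drawing* is a planar drawing whose edges are chains of horizontal and vertical segments. A graph is *rectilinear planar* if it has such a drawing without bends. All graphs here are simple and have maximum degree at most four. The embedding, including the outer face, is free.

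Testing rectilinear planarity is NP-hard [12]. The classical tractable case with vertices of degree four is that of *partial 2-trees*, the graphs whose blocks are series-parallel. Didimo, Kaufmann, Liotta and Ortali [7] call a tight bound for this case a long-standing open problem.

### Previous results

| | Rectilinear planarity | Bend minimization |
|---|---|---|
| Di Battista, Liotta, Vargiu [4] (2-connected graphs) | $O(n^4)$ | $O(n^4)$ |
| Di Giacomo, Liotta, Montecchiani [6] | $O(n^3\log n)$ | $O(n^3\log^2 n)$ |
| Didimo, Kaufmann, Liotta, Ortali [7] | $O(n^2)$ | |
| **This paper** | $O(n\log^2 n)$ | $\tilde O(n^{4/3})$ |

In October 2026, Ortali [16] gave a $2^{O(k)}n$-time test for 2-connected partial 2-trees with $k$ vertices of degree four. He reports $O(n^2)$ as the best general bound.

Linear time is known in special cases. For testing, these are outerplanar graphs [10] and partial 2-trees in which no two parallel components of a block share a pole [7]. For bend minimization, they are graphs of maximum degree three [9] and series-parallel graphs with a fixed embedding [8].

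### New results

We use the word RAM, and $\tilde O$ hides polylogarithmic factors. Let $\mathrm{OPT}$ denote the minimum number of bends.

**Theorem 1.** Rectilinear planarity of an $n$-vertex partial 2-tree can be tested in deterministic $O(n\log^2 n)$ time. A drawing is returned if one exists.

**Theorem 2.** A bend-minimum orthogonal drawing of an $n$-vertex partial 2-tree can be computed in

- (a) $\tilde O(n^{4/3})$ expected time;
- (b) $\tilde O(n^{3/2})$ deterministic time;
- (c) $O((\mathrm{OPT}+1)\,n\log^3 n)$ deterministic time.

**Theorem 3.** A Partition instance with total sum $S$ reduces in $O(S\log S)$ time to rectilinear planarity of a 2-connected partial 2-tree. Moreover, there are rectilinear planar partial 2-trees in which every bend-free drawing has a component of spirality $\Omega(n/\log n)$.

Theorem 1 settles the complexity of the testing problem up to a factor $\log^2 n$. Theorem 3 shows that subset sums really occur in it, and raises the logarithmic spirality lower bound of [7]. We do not decide whether testing is possible in $O(n)$ time, or bend minimization in near-linear time.

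### Ideas and credit

Frati [11] showed that, in upward drawings of outerplanar graphs, rigid groups of components act as integers whose signs are chosen by the embedding. This gives both a reduction from Partition and an algorithm based on fast subset sum [14]. We carry both directions over to the spirality method of [4]. Three further steps are needed.

1. All tables of the dynamic program together have near-linear size, however deep the decomposition is (Section 4).
2. A bend-cost table lies at most $O(n/D)$ above any chord of length $D$ (Section 5). The proof mixes two drawings using random thresholds, in the spirit of [13].
3. A sequence with this chord property can be min-plus convolved quickly with another sequence that need not be close to convex (Section 6). This builds on monotonicity of witnesses [1] and on the use of nearly linear boxes by Bringmann and Cassis [2], whose theorem requires both sequences to be near-convex.

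## 2. Tools

**Orthogonal representations** (Tamassia [17]). Take a connected plane graph with a reference direction on each edge. Give each corner an angle $a\in\{1,2,3,4\}$, in units of $90^\circ$, so that the angles at each vertex sum to 4. Give each edge an integer $b_e$, its number of right bends minus left bends.

Walk around a face, keeping it on the right. Its *rotation* is $\sum(2-a)+\sum\pm b_e$, with sign $+$ for edges traversed in their reference direction. The assignment is a *representation* if inner faces have rotation $4$ and the outer face has rotation $-4$.

Every orthogonal drawing gives a representation in which $\sum|b_e|$ is at most its number of bends. Every representation can be drawn with exactly $\sum|b_e|$ bends in $O(n+\sum|b_e|)$ time.

**Decomposition trees** [5, 18]. Let $B$ be a 2-connected partial 2-tree and $st$ an edge. Then $B$ is a two-terminal series-parallel graph with poles $s,t$, and its decomposition tree can be found in linear time. The leaves are the edges. Series nodes (S-nodes) and parallel nodes (P-nodes) alternate. We identify a node with its subgraph and direct all edges from $s$ towards $t$.

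An *arrangement* is a left-to-right order of the children of every P-node. It determines a plane *picture* of $B$ in which all edges point upward. Every planar rotation system of $B$ arises this way. Each bounded face of the picture lies between two consecutive children of a P-node.

**Convolution.** Two 0/1 polynomials of degree $N$ can be multiplied in $O(N\log N)$ time by FFT. Write
$$(f\star g)(k)=\min_i\,\bigl(f(i)+g(k-i)\bigr),$$
and call a minimizing $i$ a *witness* for $k$.

Chi, Duan, Xie and Zhang [3, Theorem 1.2] compute $f\star g$ in $\tilde O(N^{3/2})$ expected time for increasing integer sequences of length $N$ with entries in $[0,O(N)]$. This covers 4-Lipschitz integer sequences: add $5i$ to the $i$-th entry of both sequences, subtract constants, and pad if necessary.

## 3. A dynamic program for one block

Section 8 reduces everything to the following problem.

**Block problem.** The input consists of:

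- a 2-connected partial 2-tree $B$ with $m$ edges;
- a set of degree-two vertices, called *elbows*, whose angles must be 1 and 3;
- a price $w(v,a)$ for each vertex $v$ and angle $a$, which is either $\infty$ or a nonnegative integer polynomial in $n$.

Choose a representation and *mark* one corner of its outer face. Minimize $\sum|b_e|+w(v,a)$, where the marked corner is at $v$ and has angle $a$.

The marked face need not be the unbounded face of the picture. One rooted decomposition tree therefore handles all choices of outer face.

### Labels

In a picture, list the edges at $v$ clockwise as $e_1,\dots,e_d$: first the outgoing edges from left to right, then the incoming edges from right to left. Corner $i$ follows $e_i$. Thus corner $d$ is on the left of $v$, and for $v\in\{s,t\}$ it is in the unbounded face.

A *label* $\alpha$ of $v$ consists of such a list, admissible angles $a_1,\dots,a_d$, and at most one marked corner. Each vertex has $O(1)$ labels. Let $\mu(\alpha)\in\{0,1\}$ be the number of marks. Let $w(\alpha)$ be the price of the mark, or 0 if there is none.

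Put $a_i'=a_i-8$ at a marked corner and $a_i'=a_i$ elsewhere. Define
$$p(v,e_i)=\sum_{j<i}a_j'\in[-7,3].$$
For an edge $e$ from $u$ to $v$, define
$$o_e=p(v,e)-p(u,e)-2,\qquad z_e=b_e-o_e .$$
Then $|o_e|\le 12$. For a directed path $Q$, let $z(Q)$ be the sum of $z$ along $Q$, and let $\mu(Q)$ be the number of its marked interior vertices.

**Lemma 4.** Fix an arrangement and labels agreeing with it, exactly one of them marked. The numbers $b_e=z_e+o_e$ give a representation with the marked face as outer face if and only if every bounded face of the picture, with left path $L$ and right path $R$, satisfies
$$z(L)=z(R)-8\mu(R).\tag{1}$$

*Proof.* Compute rotations with $a'$ in place of $a$. The requirement becomes that every face has rotation 4. These rotations always sum to $4m-(4|V(B)|-8)$, which by Euler's formula is four times the number of faces. So the condition for the unbounded face follows from the others.

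For a directed path $Q$ from $u$ to $v$, set
$$\operatorname{rot}(Q)=\sum_{e\in Q}b_e+\sum_{y\text{ interior}}\bigl(2-p(y,e_{\rm in})+p(y,e_{\rm out})\bigr),$$
where $e_{\rm in},e_{\rm out}$ are the edges of $Q$ at $y$. Substituting $b_e=z_e+o_e$ gives
$$\operatorname{rot}(Q)=z(Q)+p(v,e_{\rm last})-p(u,e_{\rm first})-2.$$

Consider a bounded face with bottom $u$ and top $v$. At an interior vertex $y$ of $L$, its modified angle is $p(y,e_{\rm in})-p(y,e_{\rm out})$. At an interior vertex of $R$, it is 4 minus that difference, less a further 8 if the vertex is marked. Hence the face has rotation
$$\operatorname{rot}(L)-\operatorname{rot}(R)+8\mu(R)+(2-a'_u)+(2-a'_v),$$
where $a'_u,a'_v$ are its modified angles at $u$ and $v$. Since $\operatorname{rot}(L)-\operatorname{rot}(R)=z(L)-z(R)+a'_u+a'_v$, this equals $4+z(L)-z(R)+8\mu(R)$. ∎

### Tables

A *piece* is a node of the tree or a union of consecutive children of an S-node. Fix a piece $H$, labels $\alpha,\beta$ of its source and sink, and $\varepsilon\in\{0,1\}$. A *configuration* consists of:

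- orders for the P-nodes in $H$;
- labels for the non-pole vertices, exactly $\varepsilon$ of them marked;
- integers $z_e$ for the edges of $H$.

All labels, including $\alpha$ and $\beta$, must agree with these orders on the edges of $H$. Equation (1) must hold for all bounded faces of $H$.

The *cost* is $\sum|z_e+o_e|$ plus the prices of the non-pole labels. The *twist* is the sum of $z$ along the rightmost path. Let $T_H[\alpha,\beta,\varepsilon](x)$ be the minimum cost of a configuration with twist $x$.

**Lemma 5.** In a configuration with twist $x$:

- (a) the leftmost path $Q$ satisfies $z(Q)-8\mu(Q)=x-8\varepsilon$;
- (b) every directed pole-to-pole path $Q$ satisfies $0\le x-z(Q)\le 8\varepsilon$.

*Proof.* Use induction. Both claims hold for an edge, and they follow by addition in a series composition.

Consider a P-node with children $H_1,\dots,H_k$ from left to right, with twists $x_i$ and mark counts $\varepsilon_i$. By (a) for $H_{i+1}$, equation (1) for the face between $H_i$ and $H_{i+1}$ says $x_i=x_{i+1}-8\varepsilon_{i+1}$. Since $x=x_k$, these equations are equivalent to
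$$x_i=x-8\sum_{j>i}\varepsilon_j\quad\text{for all }i.\tag{2}$$
Now (a) follows from (a) for $H_1$, and (b) from (b) for the child containing $Q$. ∎

This gives three recurrences.

**Edge.** $T_e[\alpha,\beta,0](x)=|x+o_e|$ and $T_e[\alpha,\beta,1]\equiv\infty$.

**Series composition of $H_1,H_2$.** No bounded face is created and twists add. So
$$T_H[\alpha,\beta,\varepsilon]=\min\Bigl(w(\gamma)+T_{H_1}[\alpha,\gamma,\varepsilon_1]\star T_{H_2}[\gamma,\beta,\varepsilon_2]\Bigr).\tag{S}$$
The minimum is over labels $\gamma$ of the common vertex and over $\varepsilon_1+\mu(\gamma)+\varepsilon_2=\varepsilon$.

**P-node.** There are at most four children. The table is infinite unless $\alpha$ lists their edges in consecutive groups, say $H_1,\dots,H_k$, and $\beta$ lists the groups in reverse. In that case (2) gives
$$T_H[\alpha,\beta,\varepsilon](x)=\min_{\sum\varepsilon_i=\varepsilon}\ \sum_i T_{H_i}[\alpha,\beta,\varepsilon_i]\Bigl(x-8\sum_{j>i}\varepsilon_j\Bigr).\tag{P}$$

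By Lemma 4, the optimum of the block problem is the minimum of
$$w(\alpha)+w(\beta)+T_B[\alpha,\beta,\varepsilon](x)$$
over all $x$ and all $\alpha,\beta,\varepsilon$ with $\mu(\alpha)+\mu(\beta)+\varepsilon=1$.

Each piece has $O(1)$ tables. By induction, each table is either identically infinite or everywhere finite. We discard the infinite ones.

## 4. The tables are short

Give the edges nonnegative lengths. Let $W(H)$ be the total length of a piece $H$, and let $d(H)$ be the length of its shortest directed pole-to-pole path.

**Lemma 6.** The sum of $d(H')$ over all P-nodes $H'$ contained in $H$ is at most $W(H)-d(H)$.

*Proof.* For an edge, both sides are zero. Both sides add under series composition. At a P-node with children $H_i$, the sum is at most $d(H)+\sum_i(W(H_i)-d(H_i))$, and $\sum_i d(H_i)\ge2d(H)$. ∎

This will suffice for bend-free drawings. With bends, a short path can have a large twist, so we need a second argument.

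Define $\kappa=1$ for an edge. Let $\kappa$ be the minimum over the parts in a series composition, and their sum in a parallel composition. Then $1\le\kappa(H)\le4$, since $\kappa(H)$ is at most the degree of the source of $H$.

For an integer $q$, possibly negative, say that $f$ has *growth $q$ beyond $r$* if
$$f(x+1)-f(x)\ge q\ \text{ for }x\ge r,\qquad f(x-1)-f(x)\ge q\ \text{ for }x\le-r.$$

**Lemma 7.**

- (a) Every table of a piece $H$ is $\kappa(H)$-Lipschitz and has growth $\kappa(H)$ beyond $12m(H)$, where $m(H)$ is its number of edges.
- (b) Let $H'$ be a descendant of a node $H$. Suppose the tree path from $H$ to $H'$ has $j$ P-nodes, not counting $H'$. Then every table of $H$ has growth $\min(\kappa(H),j-4)$ beyond $12(m(H)-m(H')+1)$.

*Proof.* The Lipschitz claim follows directly from the recurrences. For growth we use three rules.

1. A minimum of functions with growth $q$ beyond $r$ has the same property.
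2. If $f,g$ have growth $q$ beyond $r_1,r_2$, then $f\star g$ has growth $q$ beyond $r_1+r_2$. Indeed, for $x\ge r_1+r_2$, an optimal split $x+1=i+i'$ has $i>r_1$ or $i'>r_2$, and we decrease that summand. The negative side is symmetric.
3. If the summands in (P) have growth $q_i$ beyond $r_i\ge12$, their shifted sum has growth $\sum q_i$ beyond $\max r_i+8\le\sum r_i$.

An edge table has growth 1 beyond 12, so (a) follows.

For (b), use induction up the path. For $H=H'$, growth $-4$ follows from the Lipschitz bound. At each later step, apply (a) to the children off the path. At an S-node use rule 2. At a P-node use rule 3, noting that the other children add at least 1 to the growth. ∎

From a node $H$, descend 16 times to a child with the most edges, stopping early at a leaf. Call the node reached $H'$, and put
$$\rho(H)=12\bigl(m(H)-m(H')+1\bigr)\le 12m(H).$$

**Lemma 8.** Every table of a node $H$ is affine with slope $\kappa(H)$ on $[\rho(H),\infty)$ and with slope $-\kappa(H)$ on $(-\infty,-\rho(H)]$. Moreover, $\sum_H\rho(H)=O(m\log m)$.

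*Proof.* If $H'$ is a leaf, apply Lemma 7(a). Otherwise apply Lemma 7(b) with $j=8$. In both cases the growth equals the Lipschitz constant, which proves the first claim.

Let $\operatorname{light}(H)$ count the edges of $H$ outside its chosen largest child. Each edge is counted at most $\log_2m$ times, since the size of the node containing it at least doubles each time. Now $m(H)-m(H')$ is a sum of at most 16 light values, and each light value is used by at most 16 nodes $H$. ∎

## 5. The tables are nearly convex

Call $g$ *$M$-chordal* on an integer interval if, for all $x_0<x<x_1$ in it,
$$g(x)\le\frac{x_1-x}{x_1-x_0}\,g(x_0)+\frac{x-x_0}{x_1-x_0}\,g(x_1)+\frac{M}{x_1-x_0}.$$

**Lemma 9.** Every table $T=T_H[\alpha,\beta,0]$ is $M$-chordal on $[-24m,24m]$, with $M=2\cdot10^5\,m$.

*Proof.* When $\varepsilon=0$, equation (1) says that $z$ sums to zero around every bounded face. Equivalently, $z_{uv}=\theta(v)-\theta(u)$ for an integer potential $\theta$ that vanishes at the source. The twist is the potential of the sink.

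Taking $\theta=0$ gives $T(0)\le12m$. Hence $T\le108m$ on $[-24m,24m]$.

Take optimal configurations $C^0,C^1$ for $x_0,x_1$, with potentials $\theta^0,\theta^1$. Put $\delta=\theta^1-\theta^0$, $D=x_1-x_0$ and $h=x-x_0$. Since $|z_e|\le|b_e|+12$,
$$\sum_{uv\in E(H)}|\delta(v)-\delta(u)|\le T(x_0)+T(x_1)+24m\le240m.\tag{3}$$

*Mixing the potentials.* Choose $\omega$ uniformly from $\{0,\dots,D-1\}$. Let $\chi(y)=1$ if $(y+\omega)\bmod D<h$, and $\chi(y)=0$ otherwise. Define $\varphi:\mathbb Z\to\mathbb Z$ by $\varphi(0)=0$ and $\varphi(y+1)-\varphi(y)=\chi(y)$. Set
$$\theta(v)=\theta^0(v)+\varphi(\delta(v)).$$
The new twist is $x_0+\varphi(D)=x$.

For $e=uv$, let $\tau_e$ be the difference quotient of $\varphi$ between $\delta(u)$ and $\delta(v)$. If these are equal, let $\tau_e=\chi(\delta(u))$. In either case $\tau_e$ is an average of values of $\chi$. So
$$z_e=(1-\tau_e)z^0_e+\tau_ez^1_e,\qquad 0\le\tau_e\le1,\qquad \mathbb E\,\tau_e=h/D.$$

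*Mixing the embeddings.* Colour each vertex $v$ by $\chi(\delta(v))$. Call an edge or P-node with poles $u,v$ *split* if $\chi$ is not constant on the integers from $\delta(u)$ to $\delta(v)$. This has probability at most $2|\delta(u)-\delta(v)|/D$.

Apply Lemma 6 with edge lengths $|\delta(u)-\delta(v)|$. By the triangle inequality and (3), the pole differences of the P-nodes sum to at most $240m$. So the expected number of split edges and P-nodes is at most $960m/D$.

Call a vertex *bad* if it is a pole of a split edge or P-node, and *good* otherwise. Order each P-node as in $C^c$, where $c$ is the colour of its source. The edge list of a vertex depends only on the P-nodes of which it is a pole. We can therefore choose labels as follows.

- The poles of $H$ keep $\alpha$ and $\beta$. The P-nodes at these poles have the same order in $C^0$ and $C^1$, since $\alpha$ or $\beta$ determines it.
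- Any other good vertex, of colour $c$, keeps its label from $C^c$.
- Any other bad vertex gets an arbitrary unmarked label with the correct list. One exists, because the only extra restriction is the elbow condition.

This is a configuration with twist $x$.

*Cost.* If both ends of $e$ are good, they have the same colour $c$. Then $\tau_e=c$ and $b_e=b^c_e$. Every other edge satisfies
$$|b_e|\le(1-\tau_e)|b_e^0|+\tau_e|b_e^1|+24,$$
because all offsets $o_e$ have absolute value at most 12.

Each split edge or P-node has two poles, which meet at most eight edges. The expected cost is therefore at most
$$(1-h/D)\,T(x_0)+(h/D)\,T(x_1)+24\cdot8\cdot960\,m/D.$$
Some $\omega$ achieves at most this cost. ∎

## 6. Convolution with a chordal sequence

**Theorem 10.** Let $f,g$ be sequences of word-size integers, of length at most $N\le M$, and let $g$ be $M$-chordal. Then $f\star g$ can be computed deterministically in $\tilde O(NM^{1/2})$ time. If both sequences are 4-Lipschitz, it can be computed in $\tilde O(NM^{1/3})$ expected time.

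Index both sequences from 0. Call an index $j$ of $g$ *$\lambda$-flat* if it lies in an interval $[y,y+\lambda]$ of the domain on which $g$ is within $M/\lambda$ of an affine function. We first show that witnesses can be far out of order only at flat indices.

**Lemma 11.** Let $i,i'$ be witnesses for $k,k'$. If $k-k'\ge\lambda$ and $i'-i\ge\lambda$, then $k-i$ and $k'-i'$ are both $\lambda$-flat.

*Proof.* Put $x_0=k'-i'$, $x_1=k-i$, $D=x_1-x_0$ and $h=\min(k-k',\,i'-i)$. Then $\lambda\le h\le D/2$, and
$$\{k-i',\,k'-i\}=\{x_0+h,\,x_1-h\}.$$
Compare $i$ with $i'$ at each of the two outputs and add the inequalities. This gives
$$g(x_0)+g(x_1)\le g(x_0+h)+g(x_1-h).$$

Subtract an affine function so that $g(x_0)=g(x_1)=0$. Chordality gives $g\le M/D$ on $[x_0,x_1]$. For $y\in[x_1-h,x_1]$, apply chordality on $[x_0,y]$ at the two points $x_0+h$ and $x_1-h$:
$$0\le g(x_0+h)+g(x_1-h)\le\frac{D\,g(y)+2M}{y-x_0}.$$
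Hence $|g(y)|\le2M/D\le M/\lambda$ on $[x_1-h,x_1]$. The interval $[x_0,x_0+h]$ is symmetric. ∎

Flat intervals can be handled by FFT.

**Lemma 12.** Let $J,K$ be intervals of at most $\lambda$ integers. Suppose $g$ is within $\Delta\ge1$ of a given affine function on $J$. Then the values $\min_{j\in J}(f(k-j)+g(j))$, for all $k\in K$, can be computed in $\tilde O(\lambda\Delta)$ time.

*Proof.* The pairs $(i,k)$ with $i$ in the domain of $f$, $k\in K$ and $k-i\in J$ are the lattice points of a convex polygon of diameter $O(\lambda)$. A quadtree partitions them into squares, with $O(\lambda/h)$ squares of each dyadic side length $h$.

Fix a square $I'\times K'$ of side $h$, and let the affine function be $cj+c'$. Let $\nu=\min_{i\in I'}(f(i)-ci)$. Discard each $i$ with $f(i)-ci>\nu+2\Delta$, since it loses to the minimizer for every $k\in K'$. All remaining sums for output $k$ lie in the known interval
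$$[\,\nu+ck+c'-\Delta,\ \ \nu+ck+c'+3\Delta\,].$$
They are therefore determined by their residues modulo $q=\lfloor4\Delta\rfloor+1$. These residues can be read from the product
$$\Bigl(\sum_{i\text{ kept}}X^iY^{f(i)\bmod q}\Bigr)\Bigl(\sum_{j\in K'-I'}X^jY^{g(j)\bmod q}\Bigr).$$
After shifting exponents, FFT computes it in $\tilde O(h\Delta)$ time. Summing over the squares proves the lemma. ∎

*Proof of Theorem 10.* As *base algorithm* use brute force, with exponent $\gamma=2$, or [3] in the Lipschitz case, with $\gamma=3/2$. Let $\ell$ be the largest power of two not exceeding $M^{1/\gamma}$. We prove the time bound $\tilde O(NM/\ell)$. If $N\le\ell$, the base algorithm already meets it.

*Samples.* Call the output indices divisible by $\ell$ *samples*. Find one witness for each by brute force, in $O(N^2/\ell)$ total time. Let $U(y)$ be the largest of these witnesses over samples at most $y$. Put $U(y)=0$ for $y<0$, and $U(y)=N$ beyond the last output. Then $U$ is nondecreasing.

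*Selected pairs.* For each scale $\lambda=\ell,2\ell,4\ell,\ldots\le N$, cut the outputs into intervals $K_q=[q\lambda,(q+1)\lambda)$. Cut the domain of $g$ into intervals $J$ in the same way. Put
$$I_q=\bigl[\,U((q-2)\lambda)-2\lambda,\ \ U((q+3)\lambda)+2\lambda\,\bigr].$$
*Select* $(K_q,J)$ if $J$ meets $K_q-I_q$. By telescoping, $\sum_q|I_q|=O(N)$. So $O(N/\lambda)$ pairs are selected at scale $\lambda$.

*Processing a pair.* At scale $\ell$, use the base algorithm to minimize over $j\in J$ for all $k\in K_q$. This takes $\tilde O(\ell^\gamma)=\tilde O(M)$ time.

At a scale $\lambda>\ell$, say that a prefix of $J$ *passes* if $g$ is within $2M/\lambda$ of its chord on that prefix. A single point passes. If $J$ passes, take $J$. Otherwise use binary search to find a passing prefix whose one-point extension fails. Find a suffix in the same way. Apply Lemma 12 to both, with $\Delta=2M/\lambda$. This also takes $\tilde O(M)$ time.

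This prefix and suffix contain every $\lambda$-flat index of $J$. Indeed, an interval showing flatness meets $J$ in a prefix or a suffix, say a prefix $P$. Every prefix of $P$ passes, so the prefix we found contains $P$.

For each output, return the smallest value computed. The total time is $\sum_\lambda O(N/\lambda)\cdot\tilde O(M)=\tilde O(NM/\ell)$.

*Correctness.* Every computed value is a sum $f(i)+g(k-i)$, so no answer is too small. Let $i$ be a witness for $k$, and put $j=k-i$. Let $\lambda$ be the smallest scale for which $j$ is not $2\lambda$-flat. It exists, because the largest scale has $2\lambda>N$. Let $k\in K_q$.

If $i$ lies below $I_q$, some sample $k'\le k-2\lambda$ has a witness greater than $i+2\lambda$. If $i$ lies above $I_q$, then $(q+3)\lambda\ge k+2\lambda$ is a sample with a witness less than $i-2\lambda$. In either case Lemma 11 shows that $j$ is $2\lambda$-flat, a contradiction.

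So $i\in I_q$, and the pair containing $(k,j)$ is selected. By the choice of $\lambda$, either $\lambda=\ell$ or $j$ is $\lambda$-flat. In both cases $j$ is included in the minimization for $k$. ∎

## 7. Solving the block problem

**Proposition 13.** The block problem can be solved in $\tilde O(m^{4/3})$ expected time or $\tilde O(m^{3/2})$ deterministic time.

For an integer cap $c\ge1$, the minimum of $c$ and the optimum can be computed in $O(cm\log^2m\log(cm))$ time, and in $O(m\log^2m)$ time if $c=1$. An optimal solution is returned when the optimum is below the cap.

*Proof.* Work bottom-up. At an S-node, combine the children along a balanced binary tree.

*Full tables.* By Lemma 8, it suffices to store a table of a node $H$ on $[-\rho(H),\rho(H)]$. Any other entry is then available in constant time. Thus (P) costs $O(\rho(H))$.

For a union of children of an S-node, use as radius the sum of their radii. By rule 2 and the Lipschitz bound of Lemma 7, its tables again have tails of slope $\pm\kappa$. Once the S-node is finished, convert its tables to radius $\rho(H)$. Each child contributes to $O(\log m)$ unions, so all radii sum to $O(m\log^2m)$.

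Consider a convolution $f\star g$ in (S), with radii $r_1,r_2$ and $r=r_1+r_2\le12m$. The nonnegative function $i\mapsto f(i)+g(x-i)$ has all its breakpoints in
$$[-r_1,r_1]\cup[x-r_2,x+r_2],\tag{4}$$
so it attains its minimum there. For $|x|\le r$ we may therefore restrict both operands to $[-2r,2r]$.

Since $\varepsilon_1+\varepsilon_2\le1$, at least one operand has no mark. That operand is $O(m)$-chordal by Lemma 9, and both are 4-Lipschitz. Theorem 10 takes $\tilde O(rm^{1/3})$ expected or $\tilde O(rm^{1/2})$ deterministic time. Summing over all radii gives the first two bounds.

*Capped tables.* All costs are nonnegative, so we may replace each table $T$ by $\min(T,c)$ throughout. A convolution is then one product of polynomials of the form $\sum_xX^xY^{\min(T(x),c)}$. It costs $O(rc\log(rc))$.

*Cap 1.* Store only the zero sets, and let $d$ refer to unit edge lengths. A configuration of cost zero has $|z_e|\le12$ on every edge. By Lemma 5(b), its twist satisfies $|x|\le12d(H)+8\le20d(H)$.

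The values $d(H)$ sum to $m$ over the leaves. They sum to at most $m$ over the P-nodes, by Lemma 6. They sum to at most $2m$ over the S-nodes, whose children are leaves and P-nodes. Including the intermediate unions, the total length of the sets' ranges is $O(m\log m)$. Rule (P) takes linear time and (S) takes $O(1)$ FFTs. The total is $O(m\log^2m)$.

*Recovering a solution.* Trace the choices from the root down. At a convolution, scan (4), or the stored zero sets, for a witness. This takes time linear in the total size of the tables. ∎

## 8. Cut vertices: proof of Theorems 1 and 2

Connected components are drawn separately, so let $G$ be connected. Call a block *nontrivial* if it is not a single edge. Declare a vertex an elbow if it lies in two nontrivial blocks.

Let $\operatorname{free}(B)$ be the fewest bends in a representation of $B$ that respects its elbows. For a cut vertex $v$ in $B$, define $\operatorname{out}(B,v)$ in the same way, but also require an outer corner of angle at least 2 at $v$.

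Both values are 0 for a single edge. Both are at most $12m(B)$ in general: take $s=v$, mark a suitable corner at $s$, and set $z=0$ in Lemma 4.

For blocks $B\ne B_0$, let $v(B,B_0)$ be the cut vertex of $B$ in the direction of $B_0$.

**Lemma 14.**
$$\mathrm{OPT}=\min_{B_0}\Bigl(\operatorname{free}(B_0)+\sum_{B\ne B_0}\operatorname{out}\bigl(B,v(B,B_0)\bigr)\Bigr).\tag{5}$$
Representations of the blocks attaining (5) can be combined in linear time.

*Proof.* Take a drawing of $G$. Two cycles that meet in only one vertex cannot cross there. So an elbow has angles 1 and 3 in each of its blocks.

Let $B_0$ contain an edge of the outer face. For $B\ne B_0$, the part of $G$ on the $B_0$ side of $v(B,B_0)$ lies in the outer face of $B$. One of its edges enters an outer corner of $B$ at that vertex, so the corner has angle at least 2. This proves "$\ge$".

Conversely, start with $B_0$ and attach the other blocks, moving away from $B_0$. At each cut vertex $v$, attach the nontrivial new block first, if there is one. The degree bound allows at most one.

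We need a corner of the current graph at $v$, of angle $a_1$, and an outer corner of the new block at $v$, of angle $a_2$, with $a_1+a_2\ge6$. They always exist:

- If the new block is an edge, then $a_2=4$. Some $a_1\ge2$, because $v$ currently has degree at most three.
- If the new block is nontrivial and $v$ currently has degree one, then $a_1=4$ and $a_2\ge2$.
- Otherwise $v$ is an elbow, and we take $a_1=a_2=3$.

Insert the block into the first corner. Give the two new corners positive angles with sum $a_1+a_2-4$. The angles at $v$ then sum to 4. The rotation of the host face changes by
$$-4-(2-a_1)-(2-a_2)+\bigl(4-(a_1+a_2-4)\bigr)=0.$$
So we again have a representation, with no new bends. ∎

To evaluate (5), root the block-cut tree at a block $R$. For $B\ne R$, put $v_B=v(B,R)$ and $\operatorname{up}(B)=\operatorname{out}(B,v_B)$. Put $\operatorname{up}(R)=0$.

Moving $B_0$ away from $R$ changes only the terms of the blocks on the path from $R$ to $B_0$. Hence $\mathrm{OPT}=\sum_B\operatorname{up}(B)+\Gamma(R)$, where
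$$\Gamma(B)=-\operatorname{up}(B)+\min\Bigl\{\operatorname{free}(B),\ \min_{B'}\bigl(\operatorname{out}(B,v_{B'})+\Gamma(B')\bigr)\Bigr\}$$
and $B'$ ranges over the child blocks of $B$.

For nontrivial $B$, the inner minimum is a single block problem. Let $\Gamma_0=\min_{B'}\Gamma(B')$. For $a\ge2$, set $w(v,a)$ to the least $\Gamma(B')-\Gamma_0$ with $v_{B'}=v$. Set all other prices to $\infty$, and add $\Gamma_0$ to the answer. The values $\operatorname{free}(B)$ and $\operatorname{up}(B)$ are block problems with prices in $\{0,\infty\}$.

Thus three calls per block find $\mathrm{OPT}$ and an optimal $B_0$, and one more call per block finds the representations. Since $\mathrm{OPT}=O(n)$, the drawing is then produced in linear time. Proposition 13 gives Theorem 2(a) and (b).

Now cap every value of $\operatorname{free}$ and $\operatorname{out}$ at $c$. The resulting value of (5) equals $\mathrm{OPT}$ if $\mathrm{OPT}<c$, and is at least $c$ otherwise. The inner minimum is still one capped block problem. Indeed, writing $w_v=w(v,2)$, the least price is 0, so
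$$\min_v\bigl(\min(\operatorname{out}(B,v),c)+w_v\bigr)=\min\Bigl(c,\ \min_v\bigl(\operatorname{out}(B,v)+w_v\bigr)\Bigr).$$
Taking $c=1$ proves Theorem 1. Trying $c=1,2,4,\dots$ proves Theorem 2(c). ∎

## 9. Rectilinear planarity solves Partition: proof of Theorem 3

Frati encodes an integer by a chain of small cycles that must all lie on the same side. In an orthogonal drawing, components in series flip independently. We tie their signs together with congruence tests instead.

A *link* is a two-terminal series-parallel graph whose poles have degree one. A *proper drawing* of a link is bend-free and has both poles on the outer face. Its *spirality* is the number of right turns minus left turns along a pole-to-pole path. This does not depend on the path [4]. Let $\Sigma(H)$ be the set of spiralities of proper drawings of $H$.

A face between two parallel links, with angles $a,a'$ at the poles, has rotation 4 exactly when
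$$\sigma_{\rm left}-\sigma_{\rm right}=a+a'.\tag{6}$$
We use three standard rules (see [4, Lemmas 4.2 and 4.3]).

- The path $P_k$ with $k+1$ edges has $\Sigma=\{-k,\dots,k\}$.
- The concatenation $H_1H_2$ identifies the last edge of $H_1$ with the first edge of $H_2$. It has $\Sigma=\Sigma(H_1)+\Sigma(H_2)$.
- $\operatorname{Par}(H_1,H_2,H_3)$ is the parallel composition with a pendant edge added at each pole. It admits $\sigma$ exactly when the three links admit $\sigma+2,\sigma,\sigma-2$ in some order.

**Three constant-size links.** The link $X_1=\operatorname{Par}(P_1,P_1,P_3)$ has $\Sigma=\{\pm1\}$.

For $X_2$, take a 4-cycle $u_0u_1u_2u_3$. Glue a further 4-cycle onto each of $u_0u_1$, $u_1u_2$ and $u_2u_3$, and add pendant edges at $u_0$ and $u_3$. All four cycles must be rectangles, with the three added ones outside the first. The pendant edges must then extend $u_1u_0$ and $u_2u_3$. So $\Sigma(X_2)=\{\pm2\}$.

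For $X_3$, take a path $s,u,v,u',t$. Put a copy of $X_1X_1X_1$, whose set is $\{\pm1,\pm3\}$, in parallel with each of $uv$ and $vu'$. All angles at $v$ are 1. By (6) and parity, the two new faces have angle 2 at $u$ and $u'$, and the copies have spirality $\pm3$.

Let $\eta,\eta'\in\{\pm1\}$ record whether each copy is left or right of the path. All four choices are feasible. The path turns by $\eta$ at $u$, by $(\eta+\eta')/2$ at $v$, and by $\eta'$ at $u'$. So $\Sigma(X_3)=\{0,\pm3\}$.

**Congruence tests.** Say that a link *represents* a set $A$ up to $K$ if
$$A\cap[-K,K]\subseteq\Sigma\subseteq A.$$
Concatenated copies of $X_2$ represent $4\mathbb Z$ or $2+4\mathbb Z$. Concatenated copies of $X_3$ represent $3\mathbb Z$. Applying $\operatorname{Par}$ to links for $3\mathbb Z$, $4\mathbb Z$ and $4\mathbb Z$ forces the first into the middle, and so represents $6+12\mathbb Z$. All these links have size $O(K)$.

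Let $\Sigma(H)\subseteq4\mathbb Z\cap[-K,K]$. Let $F(H)$ be $\operatorname{Par}$ applied to $H$ and to links representing $6+12\mathbb Z$ and $2+4\mathbb Z$ up to $K+2$. Residues modulo 4 force $H$ into the middle. A value $\sigma\in\Sigma(H)$ survives exactly when one of $\sigma\pm2$ is 6 modulo 12. Thus **$F$ deletes exactly the multiples of 3**.

In particular, $D_1=F(X_2X_2)$ has set $\{\pm4\}$. Concatenating $D_1$ with a link for $6+12\mathbb Z$ represents $\pm2+12\mathbb Z$. Let $F'(H)$ be $\operatorname{Par}$ applied to $H$ and two such links. Again $H$ is in the middle, and **$F'$ keeps exactly the multiples of 3**. Each test adds $O(K)$ vertices.

**Integers.** We build a link $D_N$ with $\Sigma(D_N)=\{\pm4N\}$.

Suppose $N\ge2$ and $3\nmid N$. Write $N=N'+N''$ with $N'-N''\in\{0,3\}$. Both parts are positive, at most $4N/5$, and not divisible by 3. The link $D_{N'}D_{N''}$ has set $\{\pm4N,\pm4(N'-N'')\}$, so we take $D_N=F(D_{N'}D_{N''})$.

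If $3\mid N$, take $D_N=F'(D_{N-1}D_1)$.

The recursion has $O(\log N)$ levels, each adding $O(N)$ vertices. So $D_N$ has size $O(N\log N)$.

**The reduction.** Given $a_1,\dots,a_k$, let $H=D_{a_1}\cdots D_{a_k}$. Then $0\in\Sigma(H)$ exactly when the integers can be split into two parts of equal sum. The link $H^*=\operatorname{Par}(H,X_2,X_2)$ has a proper drawing exactly in that case, and its spirality is then 0.

Join two disjoint copies of $H^*$ into a ring, using two new edges between their poles. The result $G$ is a 2-connected partial 2-tree of size $O(S\log S)$, built in that time.

If $H^*$ has a proper drawing, use it for both copies and turn right at the four poles. This is a bend-free representation of $G$.

Conversely, take a bend-free drawing of $G$ and an edge on its outer face. One copy does not contain that edge. The rest of the drawing is a connected set attached to both poles of this copy, so it lies in the copy's outer face. That copy is therefore properly drawn.

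Finally, build the same ring from two copies of $D_N$. It is rectilinear planar, using spiralities $4N$ and $-4N$. By the preceding argument, every bend-free drawing draws one copy properly, with spirality $\pm4N$. The ring has $n=O(N\log N)$ vertices, so $4N=\Omega(n/\log n)$. ∎
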